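\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{paunquestion}{Question}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddc}{dd^c}
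\newcommand{\D}{\Delta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Metric extension for semipositive line bundles]
{Failure of metric extension for semipositive line bundles in smooth projective families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\u{a}un asked whether a positively curved metric on the central fibre of a
smooth family extends to the total space when the line bundle is
pseudoeffective. Qin gave a counterexample in which the bundle is not nef and
the metric is singular. We show that the answer remains negative when the
bundle is fibrewise big and has a smooth semipositive metric on the total
space, and the prescribed metric is smooth. Such examples exist exactly in
fibre dimension at least three. We also give a family of rational surfaces in
which the central bundle is big and globally generated, yet every positively
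curved metric on the total space has poles on the central fibre. In the
opposite direction, we prove that in a smooth projective family every
positively curved central metric extends exactly if the bundle is semiample or
is the canonical bundle.
\end{abstract}

\subjclass[2020]{Primary 32U05; Secondary 32L05, 32U40, 14D06.}
\keywords{Singular Hermitian metric, semipositive line bundle, metric extension, canonical bundle.}

\maketitle

\section{Introduction}\label{sec:introduction}

Analytic proofs of the invariance of plurigenera start from a positively curved
metric on one fibre of a family and build from it a positively curved metric on
the total space. P\u{a}un asked whether the given metric can itself be
extended, and for a general line bundle. The problem appears in the list of
Dinew, Guedj, and Zeriahi \cite[Question~38]{DGZ}.

\begin{paunquestion}[P\u aun]
Suppose that $\pi\colon\cX\to\D$ is a smooth family of compact K\"ahler
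manifolds over a disc and that $L$ is a pseudoeffective line bundle on $\cX$.
Is every singular Hermitian metric with semipositive curvature on
$L|_{\pi^{-1}(0)}$ the restriction of such a metric on $L$?
\end{paunquestion}

Our conventions are as follows. A \emph{smooth projective family} is a
holomorphic submersion $\pi\colon\cX\to\D$ onto the unit disc, with connected
fibres, that factors through a closed embedding into $\PP^N\times\D$. We put
$X_t=\pi^{-1}(t)$, $L_t=L|_{X_t}$, $\D_r=\{|t|<r\}$, and
$\cX_r=\pi^{-1}(\D_r)$. Every neighbourhood of $X_0$ contains some $\cX_r$. In
the examples we shrink the disc freely, since it can be rescaled afterwards. A
metric is written $e^{-\varphi}$ in terms of its local weights, and is called a
\emph{psh metric} if these are plurisubharmonic. A line bundle is
\emph{semipositive} if it has a smooth psh metric. Two metrics have the same
\emph{singularity type} if their weights differ by a bounded function.

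Qin \cite[Theorem~A]{Qin} answered the question negatively. He found a family
of rational surfaces, an effective bundle $L$, and a psh metric
$e^{-\varphi_0}$ on $L_0$ such that no psh metric near $X_0$ has restricted
weights $\psi\geq\varphi_0-C$. There $L_0$ has negative degree on a curve,
$\varphi_0$ has a pole along that curve, and the obstruction is a jump of
$h^0(K_{X_t}+4L_t)$. This leaves open whether the answer is positive for nef
bundles, for semipositive bundles, or for smooth prescribed metrics. Our main
theorem shows that it is negative even under all these assumptions together.

\begin{maintheorem}\label{thm:A}
For every $n\geq3$ there exist a smooth projective family of rational
$n$-folds, an effective and semipositive line bundle $L$ on $\cX$ that is big on
every fibre, and psh metrics $e^{-\varphi_a}$ on $L_0$, $0\leq a<1$, with the
following properties. The metric $e^{-\varphi_a}$ is smooth for $a>0$ and has
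analytic singularities for $a=0$. If a psh metric on $L$ over a neighbourhood of
$X_0$ has restricted weights $\psi$ with
$\varphi_a+C_1\leq\psi\leq\varphi_a+C_2$, then $a>0$ and
\begin{equation}\label{eq:gap}
 C_2-C_1\geq\log\frac{1+a}{2\sqrt a}>0.
\end{equation}
Thus none of these metrics extends to a neighbourhood of $X_0$, and for $a=0$
not even the singularity type extends.
\end{maintheorem}

For semipositive $L$, the one-sided inequality $\psi\geq\varphi_0-C$ can always
be achieved, by any smooth psh metric on $L$. It can fail if $L$ is only assumed
semipositive on each fibre. The next theorem gives the nonextension conclusion
of \cite{Qin}, already on rational surfaces, for a real-analytic metric.

\begin{maintheorem}\label{thm:B}
For every $n\geq2$ there exist a smooth projective family of rational $n$-folds
and an effective line bundle $L$ on $\cX$ such that every $L_t$ is big and
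semipositive, $L_0$ is globally generated, and the following holds. There is a
hypersurface of $X_0$ on which the weights of every psh metric on $L$, defined
over any neighbourhood of $X_0$, equal $-\infty$. In particular, if
$e^{-\varphi_0}$ is a Fubini--Study metric on $L_0$, no restriction satisfies
$\psi\geq\varphi_0-C$.
\end{maintheorem}

The third theorem shows that ``semipositive'' cannot be strengthened to
``semiample'' in Theorem~\ref{thm:A}, and that the dimension cannot be lowered.
For projective families it also answers the question in the case that motivated
it, that of the canonical bundle.

\begin{maintheorem}\label{thm:C}
Let $L$ be a line bundle on a smooth projective family $\cX\to\D$. Assume one
of the following.
\begin{enumerate}
\item[(i)] A positive multiple of $L$ is generated by global sections.
\item[(ii)] $L$ is $\QQ$-linearly equivalent to a positive rational multiple of
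$K_{\cX/\D}+M$, where $M$ is a semipositive $\QQ$-line bundle. For example,
$L=K_{\cX/\D}$.
\item[(iii)] The fibres are surfaces, $L$ is semipositive, and $L_0$ is big.
\end{enumerate}
Then every psh metric on $L_0$ is the restriction of a psh metric on $L$ defined
on all of $\cX$.
\end{maintheorem}

A fibrewise big bundle on a family of curves satisfies (i). Hence the ranges
$n\geq3$ in Theorem~\ref{thm:A} and $n\geq2$ in Theorem~\ref{thm:B} are both
optimal. Case (ii) requires neither nefness nor bigness, and its proof uses no
minimal model theory. We do not treat (ii) for nonprojective K\"ahler families,
or (iii) without bigness.

Earlier exact extension theorems assume strict positivity. Coman, Guedj, and
Zeriahi \cite{CGZ13} proved extension from subvarieties for ample bundles, and
case (i) is a short consequence of their theorem. After the partial results
\cite{CT,CGZ22}, Ning, Pang, Sun, Wang, and Zhou \cite{NPSWZ} settled the case
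of an arbitrary K\"ahler class. We use their patching scheme in
Lemma~\ref{lem:patching}. For semiample bundles, global extension from a general
subvariety can fail \cite{Mat}, so it matters in (i) that $X_0$ is a fibre.

For canonical and adjoint bundles, the work of Siu \cite{Siu}, P\u{a}un
\cite{Paun}, and Berndtsson and P\u{a}un \cite{BP} provides psh metrics whose
restrictions are bounded below by the prescribed data. Li, P\u{a}un, Wang, and
Zhou \cite{LPWZ} recently constructed, in K\"ahler families, a psh metric on
$K_{\cX/\D}$ whose central restriction has minimal singularities. To our
knowledge, equality with an arbitrary prescribed metric has not been obtained
before. We deduce it from the optimal constant in the $L^2$ extension theorem
\cite{GuanZhou,Cao} by rescaling the base.

Adjoint sections cannot detect Theorems~\ref{thm:A} and~\ref{thm:B}. In both,
$L_0$ is nef and big, so by Kawamata--Viehweg vanishing every section of
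$K_{X_0}+mL_0$, $m\geq1$, extends. We use instead the maximum principle on
curves of degree zero, in the spirit of the example of Demailly, Peternell, and
Schneider \cite[Example~1.7]{DPS}. In Theorem~\ref{thm:A}, one loop of rational
curves forces every psh metric to be rotation invariant on a certain projective
line, where it is therefore given by a convex function of one real variable. A
second loop forces this function to take equal values at two points, which
collide as $t\to0$. The limiting function must have a minimum at the point of
collision. Metrics defined only on $X_0$ are free of this constraint.

Section~\ref{sec:criterion} proves the convexity criterion over a nodal curve.
Section~\ref{sec:construction} places that curve in a smooth family and proves
Theorem~\ref{thm:A}. Sections~\ref{sec:twelve} and~\ref{sec:exact} prove
Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{A convexity criterion for local nonextension}\label{sec:criterion}

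We write tensor products of line bundles additively when convenient, and put
$\ddc=\frac{i}{2\pi}\partial\bar\partial$. For a vector bundle $W$, let $\PP(W)$
be its bundle of lines and $W^\times$ the complement of its zero section. Metrics
on $\OO_{\PP(W)}(1)$ correspond to functions $G$ on $W^\times$ satisfying
\begin{equation}\label{eq:homogeneous}
 G(\lambda w)=G(w)+\log|\lambda|^2,\qquad\lambda\in\CC^*.
\end{equation}
The weight in a local frame is the value of $G$ on the dual frame, and the metric
is psh exactly when $G$ is.

In $\PP^1\times\PP^1$ consider the five lines
\[
 S_y=\PP^1\times\{y\}\quad(y=0,\infty),\qquad
 \Gamma_j=\{j\}\times\PP^1\quad(j=1,2,3),
\]
and let $R$ be their union. Fix $\zeta\in\CC$ with $|\zeta|=1$ that is not a
root of unity. We define a rank-two bundle $\cW$ on $R\times\D$ by gluing. Over
$S_0,S_\infty,\Gamma_1,\Gamma_2$ take $\OO^2$. Over $\Gamma_3$ take
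$\OO\oplus\OO(-2)$, and fix bases of the fibres of $\OO(-2)$ at $0$ and
$\infty$. At the node $\Gamma_j\cap S_y$, map the fibre over $\Gamma_j$ to the
fibre over $S_y$ by the matrix $g_{j,y}$, where
$g_{1,0}=g_{1,\infty}=g_{2,0}=I$ and
\begin{equation}\label{eq:gluing}
 g_{2,\infty}=\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},\qquad
 g_{3,0}=\begin{pmatrix}1&0\\e^t&1\end{pmatrix},\qquad
 g_{3,\infty}=\begin{pmatrix}e^t&-1\\1&0\end{pmatrix}.
\end{equation}
The determinants do not depend on $t$, so $\det\cW$ is pulled back from $R$. We
write $\cW_0$ for the restriction of $\cW$ to $t=0$.

\begin{proposition}[Convexity criterion]\label{prop:criterion}
Let $G$ be a function on $\cW^\times|_{R\times\D_r}$ that satisfies
\eqref{eq:homogeneous} and is psh or identically $-\infty$ over each component.
Then, over $S_0\times\D_r$, it is a function $G(w_1,w_2,t)$ independent of the
point of $S_0$, and
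\begin{equation}\label{eq:constraint}
 G(w_1,w_2,0)\geq G(1,1,0)+\log|w_1w_2|.
\end{equation}
\end{proposition}

\begin{proof}
By the maximum principle, $G$ is constant along every nowhere vanishing
holomorphic section of $\cW$ over a component of $R\times\{t\}$. Hence over each
of $S_0$ and $S_\infty$ it depends only on $(w_1,w_2,t)$. The constant sections
over $\Gamma_1$ show that these two functions agree. The constant sections over
$\Gamma_2$ and the section $(1,0)$ over $\Gamma_3$ then give
\begin{equation}\label{eq:relations}
 G(w_1,\zeta w_2,t)=G(w_1,w_2,t),\qquad G(1,e^t,t)=G(e^t,1,t).
\end{equation}
The powers of $\zeta$ are dense in the unit circle. Upper semicontinuity gives
$G(w_1,\eta w_2,t)\geq G(w_1,w_2,t)$ whenever $|\eta|=1$, and equality follows by
using $\eta^{-1}$. Thus $G$ depends only on $|w_1|$, $|w_2|$, and $t$.

For $x\in\mathbf R$ put $g(x,t)=G(e^{-x/2},e^{x/2},t)$. For fixed $t$, this
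function of $x$ is either identically $-\infty$ or finite and convex. Since radial
subharmonic functions on $\CC$ increase with the radius, the function
$g(x,t)+x=G(1,e^x,t)$ is nondecreasing in $x$ and $g(x,t)-x=G(e^{-x},1,t)$ is
nonincreasing. Hence $g(\cdot,t)$ is $1$-Lipschitz when it is finite. The second
relation in~\eqref{eq:relations} reads
\[
 g(\re t,t)=g(-\re t,t).
\]
If $\re t\neq0$, convexity shows that $g(\cdot,t)$ attains its minimum between
$-\re t$ and $\re t$. Therefore
\[
 g(x,t)\geq g(0,t)-|t|\qquad(x\in\mathbf R,\ \re t\neq0).
\]
Each $g(x,\cdot)$ is subharmonic or identically $-\infty$. Averaging over
$|t|=\varepsilon$ and letting $\varepsilon\to0$ gives $g(x,0)\geq g(0,0)$. By
\eqref{eq:homogeneous}, this is \eqref{eq:constraint}.
\end{proof}

The metrics of Theorem~\ref{thm:A} will come from embeddings of $\cW$ in flat
bundles. For $T\in U(2)$, let $F_T$ be the unitary flat bundle of rank three on
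$R$ that is trivial on each component and is glued by $\diag(1,\zeta,1)$ at
$\Gamma_2\cap S_\infty$, by $T\oplus1$ at $\Gamma_3\cap S_\infty$, and by the
identity at the other nodes. Let $\sigma\in U(2)$ exchange the two coordinates.

\begin{lemma}\label{lem:flat}
There are fibrewise injective holomorphic bundle maps
\[
 \iota\colon\cW\to F_\sigma\quad\text{over }R\times\D,\qquad
 \iota_0\colon\cW_0\to F_I\quad\text{over }R,
\]
both given by $w\mapsto(w,0)$ over $S_0$.
\end{lemma}

\begin{proof}
Let $T$ be $\sigma$ or $I$. Use $w\mapsto(w,0)$ over all components except
$\Gamma_3$. Choose a pair $b$ of sections of $\OO_{\PP^1}(2)$ with $b(0)=(0,1)$
and $b(\infty)=T^{-1}(-1,0)$, and a section $q$ of $\OO_{\PP^1}(2)$ vanishing
exactly at $0$ and $\infty$. Over $\Gamma_3$ use the map
\[
 \OO\oplus\OO(-2)\longrightarrow\OO^2\oplus\OO,\qquad
 (\xi,\eta)\longmapsto\bigl(\xi\,(1,e^t)+\eta b,\ \eta q\bigr).
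\]
By~\eqref{eq:gluing}, it is compatible with the gluing at $0$. It is compatible at
$\infty$ exactly when $T(1,e^t)=(e^t,1)$. This holds for all $t$ if $T=\sigma$,
and for $t=0$ if $T=I$. The map is injective at the two nodes by compatibility,
and elsewhere because $q\neq0$.
\end{proof}

\section{The five-line construction and proof of Theorem A}
\label{sec:construction}

\subsection{The base surface}

Write $\det\cW_0=\OO_R(\sum n_ip_i)$, where the $p_i$ are smooth points of $R$.
For large $d\geq5$, Bertini's theorem gives a curve
$D\subset\PP^1\times\PP^1$ of bidegree $(d,d)$ that contains the $p_i$, avoids the
nodes of $R$, and meets $R$ transversally. Let
$\beta\colon B\to\PP^1\times\PP^1$ be the blow-up of $D\cap R$, and identify $R$
with its strict transform. The exceptional curves over the $p_i$ show that
$\det\cW_0$ extends to a line bundle $\Lambda$ on $B$.

The strict transform $H$ of $D$ is disjoint from $R$, and
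\[
 H\sim R+\beta^*\OO(d-3,d-2).
\]
It follows that $|H|$ has no base points, that $H$ has positive degree on every
irreducible curve not contained in $R$, and that
\begin{equation}\label{eq:conormal}
 \OO_B(-R)\text{ has degree at least $2$ on each component of }R.
\end{equation}
The Stein factorization of the morphism defined by $|H|$ is a morphism
$\nu\colon B\to Y$ onto a normal projective surface. It contracts $R$ to a point
$y_0$, it is an isomorphism elsewhere, and $\OO(H)$ is the pullback of an ample
bundle on $Y$.

\begin{lemma}\label{lem:formal}
Let $\cG$ be a holomorphic vector bundle near $R\times\{0\}$ in $B\times\D$.
Suppose that its restriction to each component of $R\times\{0\}$ is a sum of line
bundles of nonnegative degree. Then every section of $\cG|_{R\times\D}$ defined
near $t=0$ extends to a neighbourhood of $R\times\{0\}$ in $B\times\D$.
\end{lemma}

\begin{proof}
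Let $\cI$ be the ideal of $R\times\D$, and let $\cJ=\cI+(t)$. For $k\geq0$,
\[
 \cJ^k\cI\cG/\cJ^{k+1}\cI\cG\simeq
 \bigoplus_{j=1}^{k+1}\cG|_{R\times\{0\}}\otimes\OO_B(-jR).
\]
By~\eqref{eq:conormal}, each summand splits on each component of $R$ into line
bundles of degree at least $2$. A component contains at most three nodes. The
subsheaf of sections vanishing at the nodes is therefore a sum of line bundles of
degree at least $-1$ on projective lines, and its quotient has finite support.
Hence each summand has $H^1=0$, and so $H^1(\cI\cG/\cJ^k\cI\cG)=0$ for all $k$.
By Grauert's theorem on formal functions, the stalk of
$R^1(\nu\times\mathrm{id})_*(\cI\cG)$ at $(y_0,0)$ is zero. This gives the
extension.
\end{proof}

\subsection{The family and the line bundle}

Choose a very ample bundle $A$ on $B$ and put $N=2A-\Lambda$. We take $A$ so
positive that $\cW_0^*\otimes A$ on $R$, and $N-R$ on $B$, are globally generated
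with vanishing $H^1$. Three general sections generate $\cW_0^*\otimes A$, since
this is a rank-two bundle on a curve. They extend to nearby $t$ because $H^1=0$.
After shrinking $\D$ and dualizing, we obtain an exact sequence of bundles on
$R\times\D$,
\[
 0\longrightarrow\cW\otimes A^{-1}\longrightarrow\OO^3
 \xrightarrow{\ f\ }N\longrightarrow0.
\]
Extend $f=(f_1,f_2,f_3)$ to $B\times\D$ by a linear right inverse of
$H^0(B,N)\to H^0(R,N)$. Adding general elements of $H^0(B,N-R)$, we arrange that
the three sections have no common zero on the surface $B\times\{0\}$. After
shrinking $\D$, they have none on $B\times\D$.

By Serre's theorem, applied on $Y$ to $\nu_*\OO(-2A)$, we can choose $k$ such that
$kH-2A$ is generated on $B\setminus R$ by global sections. These sections vanish
on $R$, since the bundle has negative degree on each component. Set
\[
 W=\ker f\otimes\OO(A-kH),\qquad \cX=\PP(W),\qquad L=\OO_{\PP(W)}(1).
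\]
As $H\cap R=\emptyset$, we have $W|_{R\times\D}\simeq\cW$. Concretely,
\[
 \cX=\Bigl\{\sum f_iz_i=0\Bigr\}\subset B\times\PP^2\times\D,\qquad
 L=\bigl(\OO_{\PP^2}(1)+A\bigr)+(kH-2A).
\]
Thus $\cX\to\D$ is a smooth projective family. Its fibres are $\PP^1$-bundles
over $B$, hence rational threefolds. The first summand of $L$ is very ample on
$B\times\PP^2$ and the second is effective, so $L$ is effective and every $L_t$ is
big. Moreover, there are finitely many sections $s_j$ of $L$ whose common zero set
is $Z=\PP(W|_{R\times\D})$. The psh weight
\[
 \chi=\log\sum_j|s_j|^2
\]
is smooth off $Z$ and tends to $-\infty$ along $Z$.

\subsection{The metrics and conclusion}

\begin{lemma}\label{lem:metrics}
After shrinking $\D$, the bundle $L$ is semipositive. For $0\leq a<1$ there is a
psh metric $e^{-\varphi_a}$ on $L_0$, smooth for $a>0$ and with analytic
singularities for $a=0$, whose associated function over $S_0$ is
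\begin{equation}\label{eq:central}
 \log\bigl(|w_1|^2+a|w_2|^2\bigr)+\mathrm{const}.
\end{equation}
\end{lemma}

\begin{proof}
The bundles $F_\sigma$ and $F_I$ extend to a neighbourhood $\Omega$ of $R$ in $B$,
with the same constant transition matrices. On each component of $R\times\{0\}$,
the bundle $W^*\otimes F_T$ is a sum of copies of $\OO$ and $\OO(2)$. By
Lemma~\ref{lem:formal}, the map $\iota$ of Lemma~\ref{lem:flat} extends near
$R\times\{0\}$. The same lemma, applied to data independent of $t$, extends
$\iota_0$ near $R$. After shrinking $\Omega$ and $\D$, we have fibrewise injective
maps
\[
 \iota\colon W|_{\Omega\times\D}\to F_\sigma,\qquad
 \iota_0\colon W|_{\Omega\times\{0\}}\to F_I.
\]

Since $F_\sigma$ is unitary flat, $G=\log|\iota(w)|^2$ defines a smooth psh metric
on $L$ over $\Omega\times\D$. Fix an open set
$R\subset\Omega'\Subset\Omega$ and shrink $\D$ once more. For large $C$ we have
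$G-C<\chi-2$ over a neighbourhood of $\partial\Omega'\times\D$. Let
$\widetilde\max$ be a regularized maximum that equals the maximum when its arguments
differ by at least $1$. Take $\widetilde\max(G-C,\chi)$ over $\Omega'\times\D$, and
$\chi$ elsewhere. This defines a psh metric on $L$. It is smooth, because it equals
$G-C$ near $Z$.

The transition matrices of $F_I$ are unitary and \emph{diagonal}. If
$\iota_0(w)=(v_1,v_2,v_3)$ in its flat frames, then
\[
 G_a=\log\bigl(|v_1|^2+a|v_2|^2+|v_3|^2\bigr)
\]
is therefore well defined and psh over $\Omega\times\{0\}$. Gluing $G_a$ with
$\chi|_{X_0}$ in the same way defines $\varphi_a$, which is smooth for $a>0$. For
$a=0$ it is smooth off $Z$, and near $Z$ it differs by a bounded function from
$\log(|v_1|^2+|v_3|^2+\sum|s_j|^2)$. Finally, $\chi=-\infty$ and
$\iota_0(w)=(w,0)$ over $S_0$, which gives~\eqref{eq:central}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
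For $n=3$, only the last assertion remains to be proved. A psh metric on $L$ near
$X_0$ gives a function on $\cW^\times$ to which Proposition~\ref{prop:criterion}
applies. If $\varphi_a+C_1\leq\psi\leq\varphi_a+C_2$, then \eqref{eq:constraint}
and \eqref{eq:central} give
\[
 C_2+\log\bigl(|w_1|^2+a|w_2|^2\bigr)\geq C_1+\log(1+a)+\log|w_1w_2|
\]
for all $w$. The infimum of $(|w_1|^2+a|w_2|^2)/|w_1w_2|$ is $2\sqrt a$. Hence
$a>0$ and \eqref{eq:gap} holds.

For $n>3$, take $\cX\times\PP^{n-3}$ with the bundle $L\boxtimes\OO(1)$, and
multiply the metrics by the Fubini--Study metric. Restriction to a slice
$\cX\times\{\mathrm{pt}\}$ reduces the assertion to the case $n=3$.
\end{proof}

\section{The twelve-point construction and proof of Theorem B}\label{sec:twelve}

We let one point move in Zariski's example \cite[\S2.3.A]{Laz}. Let
$E\subset\PP^2$ be a smooth cubic, and let $Q$ be a quartic meeting it transversally
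in $p_1,\dots,p_{12}$. Identify $E$ with $\CC/(\mathbf Z+\tau\mathbf Z)$, where
$\im\tau>0$ and $p_1$ is the origin. For small $t$, let $p_1(t)$ be the class of
$t$, and let $p_i(t)=p_i$ for $i\geq2$. Blowing up these twelve disjoint sections of
$\PP^2\times\D$ gives a smooth projective family $\cX\to\D$ of rational surfaces.
Let $H$ now denote the pullback of $\OO_{\PP^2}(1)$, let $E_i$ be the exceptional
divisors, and let $\cC\simeq E\times\D$ be the strict transform of $E\times\D$, with
fibres $\cC_t$. Put
\[
 L=H+\cC=4H-\sum_{i=1}^{12}E_i.
\]
If $z$ is the coordinate on the universal cover of $E$, then
\begin{equation}\label{eq:poincare}
 L|_{\cC}\simeq\OO\bigl(\{z=0\}-\{z=t\}\bigr).
\end{equation}

\begin{lemma}\label{lem:zariski}
The bundle $L$ is effective, $L_0$ is globally generated, and every $L_t$ is big and
semipositive.
\end{lemma}

\begin{proof}
The expression $L=H+\cC$ gives effectivity and bigness. It also provides sections
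whose common zero set is $\cC$. The strict transform of $Q$ is a member of $|L_0|$
disjoint from $\cC_0$, so $L_0$ is globally generated.

Semipositivity of $L_t$ is due to Koike \cite{Koike}, and can be seen as follows.
The restriction $L_t|_{\cC_t}$ has degree zero, so it is the restriction of a unitary
flat bundle $F$ defined near $\cC_t$. The elliptic curve $\cC_t$ has
self-intersection $-3$. It can therefore be contracted analytically, and
$H^1(\cC_t,\OO(-j\cC_t))=0$ for $j\geq1$. As in Lemma~\ref{lem:formal}, the
isomorphism $L_t\simeq F$ extends to a neighbourhood of $\cC_t$ in $X_t$. Now glue
the flat metric with the metric defined by the sections above, as in
Lemma~\ref{lem:metrics}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\vartheta$ be the odd theta function of $E$. The quotient
$\vartheta(z)/\vartheta(z-t)$ has multipliers $1$ and $e^{-2\pi it}$ for the periods
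$1$ and $\tau$. By~\eqref{eq:poincare}, a psh metric on $L|_{\cX_r}$ therefore gives
a function $\psi$ on $\CC\times\D_r$, psh or identically $-\infty$, such that
\[
 \psi(z+1,t)=\psi(z,t),\qquad \psi(z+\tau,t)=\psi(z,t)+4\pi\im t.
\]
Put $\kappa=4\pi/\im\tau$. For fixed $t$, the function
$\psi-\kappa\im t\,\im z$ is subharmonic and doubly periodic in $z$, hence constant.
So $\psi(z,t)=v(t)+\kappa\im t\,\im z$, where $v(t)=\psi(0,t)$. The submean
inequality on the line $z=-kt$ gives, for every $k>0$,
\[
 v(0)\leq\sup_{|t|=r/2}v-\frac{\kappa kr^2}{8}.
\]
Thus $v(0)=-\infty$, and the weights equal $-\infty$ on all of $\cC_0$. With
Lemma~\ref{lem:zariski}, this proves the theorem for $n=2$. For $n>2$, take the
product with $(\PP^{n-2},\OO(1))$ and argue on each slice.
\end{proof}

\section{Exact extension and proof of Theorem C}\label{sec:exact}

Fix a smooth metric on $L$, with curvature $\theta$. Psh metrics then correspond to
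$\theta$-psh functions. In cases (i) and (iii) we take $\theta\geq0$, so that
constants are $\theta$-psh. Throughout, $u$ is the $\theta$-psh function on $X_0$
that is to be extended.

\subsection{Patching and the semiample case}

The next lemma adapts the monotone patching of \cite{NPSWZ}. No strict positivity is
needed here, because the barrier $\log|t|$ is psh.

\begin{lemma}\label{lem:patching}
Let $P_0$ be $\theta$-psh on $\cX$, and let $P_j$, $j\geq1$, be $\theta$-psh on
neighbourhoods of $X_0$ that may depend on $j$. Suppose that for each $j\geq0$ there
is $\delta_j>0$ with $P_{j+1}\leq P_j-\delta_j$ near $X_0$, and that
$P_j|_{X_0}\to u$ pointwise. Then $u$ extends to a $\theta$-psh function on $\cX$.
\end{lemma}

\begin{proof}
We construct decreasing $\theta$-psh functions $Q_j$ on $\cX$ with $Q_j\geq P_j$ near
$X_0$ and $Q_j=P_j$ on $X_0$. Their limit is the required extension. Start with
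$Q_0=P_0$. Given $Q_j$, choose $r$ such that $P_{j+1}\leq Q_j-\delta_j$ on
$\cX_{2r}$, and then $\varepsilon>0$ with $\varepsilon\log r>-\delta_j$. Set
\[
 Q_{j+1}=\begin{cases}
 \max(P_{j+1},\,Q_j+\varepsilon\log|t|),&|t|<2r,\\
 Q_j+\varepsilon\log|t|,&|t|>r.
 \end{cases}
\]
The two formulas agree on the overlap, and $Q_{j+1}$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
We may replace $L$ by a multiple. By Stein factorization, over a smaller disc we can
then write $L=F^*\OO(1)$, where $F\colon\cX_r\to\PP^N$ is holomorphic and $F|_{X_0}$
has connected fibres. Let $v$ be the potential of the prescribed metric with respect
to $F^*\omega_{FS}$. It is constant on the fibres of $F|_{X_0}$, so it descends to an
upper semicontinuous function $v'$ on $F(X_0)$. Every germ of a holomorphic disc in
$F(X_0)$ lifts to $X_0$ after a ramified cover. Hence $v'$ is
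$\omega_{FS}$-subharmonic on discs, and is $\omega_{FS}$-psh by
\cite[Theorem~5.3.1]{FN}. By \cite[Theorem~B]{CGZ13}, every $\omega_{FS}$-psh function
on a subvariety of $\PP^N$ extends to one on $\PP^N$. Pulling back, we obtain a
$\theta$-psh extension $U$ of $u$ near $X_0$. Apply Lemma~\ref{lem:patching} with
$P_j=U+1/j$ and with $P_0$ a large constant.
\end{proof}

The other two cases use Demailly's approximation \cite{Dem}; see also
\cite[Appendix]{GZ}. Fix a fibre $X_\tau$. Let $A$ be a sufficiently high power of a
relatively ample bundle on $\cX$, with a smooth metric of positive curvature
$\omega$. For a $\theta$-psh function $v$ on $X_\tau$, let $s=(s_1,s_2,\dots)$ be an
orthonormal basis of the space of sections of $(mL+A)|_{X_\tau}$ that are square
integrable with weight $e^{-mv}$. Put $|s|^2=\sum|s_i|^2$ and
$v_m=\frac1m\log|s|^2$. Then $v_m$ is $(\theta+\omega/m)$-psh, and for $m\geq2$,
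\begin{equation}\label{eq:demailly}
 v(x)-\frac Cm\leq v_m(x)\leq\sup_{B(x,1/m)}v+\frac{C\log m}{m},
\end{equation}
with $C$ independent of $m$ and $x$.

\subsection{Canonical and adjoint bundles}

After rescaling $\theta$ and $u$, we may assume that $L=K_{\cX/\D}+M$ as a
$\QQ$-line bundle. Fix a smooth psh metric $e^{-\varphi_M}$ on $M$. Together with the
reference metric $e^{-\varphi_L}$ on $L$, it defines a smooth family of volume forms
$\mu_t=e^{\varphi_L-\varphi_M}$ on the fibres. Let $d\lambda$ be Lebesgue measure on
$\CC$. We use two known extension theorems for smooth projective families.
\begin{enumerate}
\item[(E1)] If $N$ is a semipositive line bundle on $\cX$ and $m\geq1$, every section
of $(mK_{\cX/\D}+N)|_{X_0}$ extends to $\cX$ \cite{Siu,Paun}.
\item[(E2)] If $e^{-\phi}$ is a psh metric on a line bundle $N$ over $\cX_r$ and
$\phi|_{X_0}\not\equiv-\infty$, every square-integrable section $s$ of
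$K_{X_0}+N|_{X_0}$ extends to a section $S$ of $K_{\cX/\D}+N$ over $\cX_r$ with
\[
 \frac1{\pi r^2}\int_{\D_r}\int_{X_t}|S|^2e^{-\phi}\,d\lambda(t)
 \leq\int_{X_0}|s|^2e^{-\phi}
\]
\cite{GuanZhou}, \cite[Theorem~1.1]{Cao}.
\end{enumerate}

The following lemma is a limiting form of the optimal $L^{2/m}$ extension theorem.
The H\"older iteration in its proof comes from \cite{BP}; see also
\cite[\S29]{HPS}.

\begin{lemma}\label{lem:mean}
Let $\gamma\colon\D\to\D$ be injective and holomorphic, let $\tau=\gamma(0)$, and let
$v$ be $\theta$-psh on $X_\tau$. There is a $\theta$-psh function $U$ on
$\pi^{-1}(\gamma(\D))$ such that $U\geq v$ on $X_\tau$ and
\begin{equation}\label{eq:mean}
 \frac1\pi\int_\D\int_{X_{\gamma(\xi)}}e^U\,d\mu_{\gamma(\xi)}\,d\lambda(\xi)
 \leq\int_{X_\tau}e^v\,d\mu_\tau.
\end{equation}
\end{lemma}

\begin{proof}
After base change, we may assume that $\gamma$ is the identity. Let $m$ be
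sufficiently divisible, put $r=1-1/m$, and take $s$ and $v_m$ as above. For a tuple
$S$ of sections of $mL+A$ over $\cX_r$ extending $s$, set
\[
 \cE(S)=\frac1{\pi r^2}\int_{\D_r}\int_{X_t}|S|^{2/m}\,d\mu_t\,d\lambda(t),
 \qquad e_m=\int_{X_0}e^{v_m}\,d\mu_0.
\]
By (E1) with $N=mM+A$, the infimum $\cE_*$ of $\cE$ is finite. Given $S$, the bundle
$mL+A-K_{\cX/\D}$ has a psh metric with local weights
\[
 \Bigl(1-\frac1m\Bigr)\log\sum_i|\widehat S_i|^2+\varphi_M+\frac1m\varphi_A,
\]
where $\widehat S_i$ is the local coefficient of $S_i$ and $\varphi_A$ is the weight
of $A$. Apply (E2) to each $s_i$ and add the estimates. We obtain an extension $S'$
of $s$ with
\[
 \frac1{\pi r^2}\int_{\D_r}\int_{X_t}
 \frac{|S'|^2}{|S|^{2-2/m}}\,d\mu_t\,d\lambda(t)\leq e_m.
\]
H\"older's inequality gives $\cE(S')\leq e_m^{1/m}\cE(S)^{1-1/m}$. Taking infima, we
find $\cE_*\leq e_m$.

Choose $S$ with $\cE(S)\leq e_m+1/m$ and put $U_m=\frac1m\log|S|^2$. These functions
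are $(\theta+\omega/m)$-psh. They are locally uniformly bounded above by the submean
inequality, and they equal $v_m$ on $X_0$. A subsequence therefore converges in
$L^1_{\mathrm{loc}}$ and almost everywhere to a $\theta$-psh function $U$ on $\cX$,
with $U\geq\limsup U_m$ everywhere. By~\eqref{eq:demailly}, $U\geq v$ on $X_0$ and
$e_m\to\int e^v\,d\mu_0$. Fatou's lemma gives~\eqref{eq:mean}.
\end{proof}

In a product family, the two conclusions of Lemma~\ref{lem:mean} force $U$ to be the
constant extension of $v$. On a very small disc every family is close to a product.
This turns the integral bound into a pointwise one.

\begin{proposition}\label{prop:uniform}
Let $f$ be continuous on $\cX$, and let $\delta>0$. For all sufficiently small $r>0$
the following holds. If $|\tau|<r$ and $v\leq f$ is $\theta$-psh on $X_\tau$, there is
a $\theta$-psh function $U$ on $\cX_r$ with $U\geq v$ on $X_\tau$ and
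$U\leq f+\delta$ on $\cX_r$.
\end{proposition}

\begin{proof}
Suppose that the assertion fails for data $r_j\to0$, $\tau_j$, $v_j$. Adding a
nonnegative constant to $v_j$ preserves the failure, so we may assume that
$\max(v_j-f)=0$. Let $U_j$ be given by Lemma~\ref{lem:mean} for $v_j$ and
$\gamma_j(\xi)=\tau_j+4r_j\xi$. Note that $\D_{r_j}\subset\gamma_j(\D_{1/2})$.

Cover $X_0$ by finitely many charts of $\cX$ with coordinates $(z,t)$. By the
normalization and the connectedness of $X_0$, a subsequence of the $v_j$ converges in
$L^1_{\mathrm{loc}}$ and almost everywhere in these charts. The limit is a
$\theta$-psh function $v\leq f$ on $X_0$. Put
\[
 V_j(z,\xi)=U_j(z,\gamma_j(\xi)).
\]
The functions $V_j+\varphi_L(z,\gamma_j(\xi))$ are psh. They are locally uniformly
bounded above by~\eqref{eq:mean}, and $V_j(\cdot,0)\geq v_j$. Passing to a further
subsequence, the $V_j$ converge in $L^1_{\mathrm{loc}}$ and almost everywhere. The
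coordinate changes $z\mapsto z'(z,\gamma_j(\xi))$ converge smoothly to those of $X_0$.
The limits therefore define a function $V$ on $X_0\times\D$ that is psh with respect
to the pullback of $\theta|_{X_0}$. We have $V(\cdot,0)\geq v$ almost everywhere,
because $V\geq\limsup V_j$ everywhere. Fatou's lemma on the left of~\eqref{eq:mean}
and dominated convergence on the right give
\begin{equation}\label{eq:limit-mean}
 \frac1\pi\int_\D\int_{X_0}e^V\,d\mu_0\,d\lambda\leq\int_{X_0}e^v\,d\mu_0.
\end{equation}

On the other hand, $V(x,\cdot)$ is subharmonic for almost every $x$, so Jensen's
inequality gives
\[
 e^{v(x)}\leq e^{V(x,0)}
 \leq\exp\Bigl(\frac1\pi\int_\D V(x,\xi)\,d\lambda\Bigr)
 \leq\frac1\pi\int_\D e^{V(x,\xi)}\,d\lambda.
\]
By~\eqref{eq:limit-mean}, these are equalities for almost every $x$. Strict convexity
of the exponential yields $V(x,\xi)=v(x)$ almost everywhere, and hence everywhere. In
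particular $V(x,\xi)\leq f(x)$. By Hartogs' lemma and the continuity of $f$, we have
$U_j\leq f+\delta$ over $\gamma_j(\D_{1/2})$ for large $j$. This contradicts the
choice of the data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Choose a decreasing sequence of continuous functions $f_j'$ on $\cX$ whose
restrictions to $X_0$ converge to $u$, and put $f_j=f_j'+3\cdot2^{-j}$. Choose
decreasing radii $r_j\leq1/2$ for which Proposition~\ref{prop:uniform} holds with
$f=f_j$ and $\delta=2^{-j}$. For $j\geq1$ define
\[
 P_j=\sup\{U: U\text{ is $\theta$-psh on }\cX_{r_j},\ U\leq f_j+2^{-j}\}.
\]
By the proposition, on each fibre over $\D_{r_j}$ the function $P_j$ dominates every
$\theta$-psh function that is at most $f_j$. In particular
$u\leq P_j\leq f_j+2^{-j}$ on $X_0$, so $P_j|_{X_0}\to u$. Each $P_j$ is
$\theta$-psh, since its upper semicontinuous regularization belongs to the defining
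family. Moreover $P_{j+1}+2^{-j}\leq f_j$. Applying the domination property on each
fibre gives
\[
 P_{j+1}\leq P_j-2^{-j}\qquad\text{on }\cX_{r_{j+1}}.
\]

It remains to find $P_0$. For each $|\tau|<r_1$ with
$P_1|_{X_\tau}\not\equiv-\infty$, apply Lemma~\ref{lem:mean} to $v=P_1|_{X_\tau}+1$ and
to an automorphism $\gamma$ of $\D$ with $\gamma(0)=\tau$. Since $|\gamma'|\leq3$ and
$P_1$ is bounded above, \eqref{eq:mean} shows that the resulting functions are locally
uniformly bounded above on $\cX$. Their regularized supremum $P_0$ is $\theta$-psh on
$\cX$ and satisfies $P_1\leq P_0-1$ on $\cX_{r_1}$. Lemma~\ref{lem:patching} completes
the proof.
\end{proof}

\subsection{Families of surfaces}

\begin{lemma}\label{lem:surface}
In case \textup{(iii)}, let $f>u$ be continuous on $X_0$. There is a continuous
$\theta$-psh function $P$ on a neighbourhood of $X_0$ with $u<P<f$ on $X_0$.
\end{lemma}

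\begin{proof}
Replacing $u$ by its maximum with a very negative constant, we may assume that $u$ is
bounded. Fix $\kappa>0$ with $u+3\kappa<f$. Let $Z$ be the union of the finitely many
curves on which the nef and big bundle $L_0$ has degree zero. By the Hodge index
theorem and Nakai's criterion, subtracting from $L_0$ a suitable effective
$\QQ$-divisor with support $Z$ gives an ample class. Hence there are a function
$\rho\leq0$ on $X_0$, smooth off $Z$ and with logarithmic poles along $Z$, and
constants $b,K>0$ such that
\[
 b(\theta+\ddc\rho)\geq\omega\ \text{ on }X_0\setminus Z,\qquad
 \rho\geq K\log\operatorname{dist}(\cdot,Z)\ \text{ near }Z.
\]
The second estimate is the \L{}ojasiewicz inequality. The semipositive form $\theta$
vanishes on the curves of $Z$, so $u$ equals a constant $c_k$ on each connected
component $Z_k$. Choose $\delta>0$ such that $\eta=(2bK+2)\delta$ satisfies
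$\eta+\delta<\kappa$. Choose disjoint neighbourhoods $O_k$ of the $Z_k$ on which
$u<c_k+\delta$ and $c_k+3\kappa<f$.

Let $u_m=\frac1m\log|s|^2$ be the approximations in~\eqref{eq:demailly}. They are
smooth and uniformly bounded. For large $m$ we have $u_m\leq c_k+2\delta$ on a fixed
neighbourhood of $Z_k$. By Cauchy's estimates on balls of radius $1/m$, the function
$|s|$ is Lipschitz near $Z_k$ with constant $Cme^{m\delta}e^{mc_k/2}$. On $Z_k$ it is
at least $C^{-1}e^{mc_k/2}$. Therefore, for large $m$, we have $u_m\geq c_k-\delta$
within distance $e^{-2m\delta}$ of $Z_k$. The closure of
$\Omega=\{\rho<-2Km\delta\}$ lies within this distance of $Z$.

The function $v=(1-b/m)u_m+(b/m)\rho$ is smooth and strictly $\theta$-psh on
$X_0\setminus Z$, and tends to $-\infty$ along $Z$. It is at most $u_m+O(1/m)$
everywhere, and at least $u_m-2bK\delta-O(1/m)$ off $\Omega$. For large $m$ we thus
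have
\[
 v<f-2\kappa\ \text{ on }X_0,\qquad
 v>u-\eta\ \text{ off }\Omega,\qquad
 v>c_k-\eta\ \text{ on }\partial\Omega\cap O_k.
\]
Define $p=\max(v,c_k-\eta)$ on $\Omega\cap O_k$, and $p=v$ off $\Omega$. Then $p$ is
continuous and $\theta$-psh, it is locally constant near $Z$, and $u<p+\kappa<f$.

Outside an arbitrarily small neighbourhood of $Z$, extend $v$ smoothly to $\cX$ and add
a large multiple of $|t|^2$. The extension is strictly $\theta$-psh for small $t$. The
strict inequalities between $v$ and $c_k-\eta$, on $\partial\Omega$ and near $Z$,
persist for small $t$. Since constants are $\theta$-psh on $\cX$, the same formulas
extend $p$ to a continuous $\theta$-psh function near $X_0$. Take $P=p+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let $f_j>u$ be continuous functions on $X_0$ decreasing to $u$, and let $P_0$ be a
constant larger than $\max u$. Obtain $P_{j+1}$ from Lemma~\ref{lem:surface} with
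$f=\min(P_j|_{X_0},f_j)$. Continuity and the compactness of $X_0$ give the gaps
$\delta_j$ required in Lemma~\ref{lem:patching}, which provides the extension.
\end{proof}

\end{document}
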